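\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\bar\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Selection and mutation with trait-dependent competition]{Global convergence and concentration in a selection--mutation equation with trait-dependent competition}
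\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the large time behaviour of the non-negative solutions of
\[
\partial_tu=\Big[a(x)-\int_\Om k(x,y)u(t,y)\,dy\Big]u+\eps\int_\Om\big[m(x,y)u(t,y)-m(y,x)u(t,x)\big]dy
\]
in a bounded domain $\Om\subset\R^N$. The competition kernel $k$ depends on both traits and is positive definite, and the mutation rate $\eps$ is small but fixed. For an open and dense set of growth rates $a$, we prove that there is a single non-zero stationary measure and that it attracts every non-zero solution. This extends the convergence theorem of Jabin and Raoul from pure selection to selection with mutations. Neither kernel has to be symmetric, and the limit may be singular: for $N\ge3$, every Dirac mass of the mutation-free equilibrium survives. We also treat degenerate fitness peaks of finite type, and kernels such as $e^{-|x-y|}$, for which no genericity is needed. For the Gaussian kernel some restriction is necessary: we give an example with infinitely many stationary measures for every small $\eps>0$.
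\end{abstract}

\maketitle

\section{Introduction and Main results}

Consider an asexual population whose members carry a trait $x\in\Om\subset\R^N$. They reproduce at a net rate $a(x)$, compete through a kernel $k$ and mutate according to a kernel $\eps m$. In the large population limit (see \cite{CFM}), the trait distribution solves
\begin{align}
&\partial_tu=\eps\cM[u]+(a-Ku)\,u,\qquad t>0,\label{eq}\\
&u(0)=u_0,\label{ic}
\end{align}
where $\cM[u]=Ju-Mu$ and
\[
Ku(x)=\int k(x,y)\,du(y),\qquad Ju(x)=\int m(x,y)\,du(y),\qquad M(x)=\int_\Om m(y,x)\,dy .
\]
The basic question is whether the population settles to an equilibrium, and to which one.

Without mutations there is a general answer. Jabin and Raoul \cite{JR} proved that, for a symmetric positive definite kernel $k$, positive solutions converge to a unique \emph{evolutionarily stable distribution}; see also \cite{DJMR,CJR,PT}. This distribution is typically a sum of Dirac masses, which represent coexisting species.

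With mutations, the theory is mostly confined to competition which does not depend on the trait, $k(x,y)=k(y)$. A normalisation then makes \eqref{eq} linear. In this setting Bonnefon, Coville and Legendre \cite{BCL} constructed a stationary measure and proved that it attracts all solutions if it is a bounded function. They also showed that it can be singular in spite of the mutations, a phenomenon related to \cite{Kingman,BB,Cov1}. Cloez and Gabriel \cite{CG} proved convergence in Ces\`aro mean to such a singular measure when the trait of a mutant is independent of that of its parent. Global convergence is also known for small perturbations of trait-independent competition, with diffusive mutations \cite{Cov2} or finitely many traits \cite{CF}, and for systems coupled through their total masses \cite{BDR}.

Stable coexistence of several traits, however, comes from the dependence of $k$ on $x$, and much less is known in that case. The available results concern local stability for finite-dimensional interactions \cite{CC}, existence and shape of steady states for a scalar trait \cite{CCDR}, and joint limits $t\to\infty$, $\eps\to0$ \cite{Raoul}. Jabin and Liu \cite{JL} obtain global stability for a modified model, in which $Ku$ is replaced by $K(u^2)$ so that the equation becomes a gradient flow. For \eqref{eq} itself, the stationary states in higher dimension and the long time dynamics are both pointed out as unresolved in \cite{BCL}; see also \cite[Section 5]{PT}.

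Here we prove the Jabin--Raoul theorem at a fixed small mutation rate, in every dimension and for a generic growth rate, whether the limit is regular or singular. We also show that neither the smallness nor the genericity can simply be dropped.

\subsection{Main results}
The set $\Om$ is open, bounded and connected, with Lipschitz boundary. Let $\MM$ be the space of signed Radon measures on $\Ob$, with the total variation norm $\|\cdot\|_{TV}$, and let $\MM_+$ be its positive cone. Integrable functions are identified with measures, and weak convergence means convergence against $C(\Ob)$. We write $\la h,f\ra=\int f\,dh$ and, for an integer $p\ge1$,
\[
\|h\|_{-p}=\sup\{\la h,f\ra\ :\ f\in C_c^\infty(\R^N),\ \|f\|_{C^p}\le1\},\qquad \|f\|_{C^p}=\max_{|\alpha|\le p}\|\partial^\alpha f\|_\infty .
\]
Thus $\|\cdot\|_{-1}$ is the bounded Lipschitz norm. Data said to be of class $C^p$ or $C^\infty$ are restrictions of compactly supported functions of that class on the whole space.

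We assume throughout that
\begin{gather}
a,k,m\text{ are H\"older continuous},\quad \max_{\Ob}a>0,\quad m\ge0,\quad m(x,x)>0\ \text{ on }\Ob,\label{h1}\\
\|h\|_K^2:=\la h,Kh\ra>0\qquad\text{for all }h\in\MM\setminus\{0\}.\label{h2}
\end{gather}
Condition \eqref{h2} only involves the symmetric part $k_s$ of $k$. It holds, for instance, if $k_s$ is a Gaussian. Under these assumptions there is a unique $\mu_0\in\MM_+$, the evolutionarily stable distribution, such that
\begin{equation}\label{esd}
W_0:=K\mu_0-a\ge0\ \text{ on }\Ob,\qquad \supp\mu_0\subset\Sigma:=\{x\in\Ob:W_0(x)=0\}
\end{equation}
(see \cite{JR}, or Proposition \ref{p:exist} below). We shall require that
\begin{equation}\label{h3}
J\mu_0>0\quad\text{on }\Sigma .
\end{equation}
This is automatic if $m>0$, and also if $\Sigma=\supp\mu_0$.

\begin{definition}
Let $z\in\Sigma$. If $W_0$ is $C^2$, we call $z$ \emph{non-degenerate} in the following two cases:
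\begin{itemize}
\item $z\in\Om$ and $D^2W_0(z)$ is positive definite;
\item $z\in\partial\Om$, $\partial\Om$ is $C^2$ near $z$, $\nabla W_0(z)\ne0$ and, if $N\ge2$, the Hessian of $W_0|_{\partial\Om}$ at $z$ is positive definite.
\end{itemize}
If $W_0$ is $C^\infty$, we say that $z$ is \emph{of finite type} if there are finitely many smooth compactly supported vector fields $X_l$, whose flows leave $\Ob$ invariant, such that $W_0$ and the $X_lW_0$ generate an ideal of finite codimension in the ring of smooth germs at $z$.
\end{definition}

At an interior point one can take the $X_l$ to be cut-offs of the coordinate fields. Hence a zero such as $x_1^{2q_1}+\dots+x_N^{2q_N}$ is of finite type. So is any zero of finite order when $N=1$. We consider three situations.
\begin{itemize}
\item[(A)] $a,k,m$ are $C^2$ and every point of $\Sigma$ is non-degenerate.
\item[(B)] $a,k,m$ are $C^\infty$, every point of $\Sigma$ is of finite type, and \eqref{h2} also holds for the non-zero distributions $h$ supported in $\Sigma$.
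\item[(C)] $k$ is symmetric and, for some $p\ge1$ and $C>0$, $m$ is $C^p$ and $\|h\|_{-p}\le C\|h\|_K$ on $\MM$.
\end{itemize}

\begin{theorem}\label{t:main}
Assume \eqref{h1}, \eqref{h2}, \eqref{h3} and one of {\rm(A), (B), (C)}. There exist $\eps_0,\theta>0$ such that, for $0<\eps\le\eps_0$, equation \eqref{eq} has exactly one stationary solution $\mu_\eps\in\MM_+\setminus\{0\}$. For every $u_0\in\MM_+\setminus\{0\}$ there is $C>0$ such that the solution of \eqref{eq}--\eqref{ic} satisfies
\[
\|u(t)-\mu_\eps\|_{-1}\le C\,t^{-\theta}\qquad\text{for all }t\ge1 .
\]
Moreover, $\mu_\eps\to\mu_0$ weakly as $\eps\to0$. If $u_0\ge c\,dx$ for some $c>0$, then $C$ can be chosen independent of $\eps$.
\end{theorem}

The last assertion shows that the limits $t\to\infty$ and $\eps\to0$ commute for such data. In particular, it gives convergence for the pure selection equation with non-symmetric kernels.

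Our second result describes the limit and the speed of convergence in the non-degenerate case.

\begin{theorem}\label{t:shape}
Assume \eqref{h1}, \eqref{h2}, {\rm(A)} and $\Sigma=\supp\mu_0$, so that $\mu_0=\sum_{i=1}^n\alpha_i\delta_{z_i}$ with $\alpha_i>0$. Let $\cI=\{1,\dots,n\}$ if $N\ge3$, $\cI=\{i:z_i\in\partial\Om\}$ if $N=2$, and $\cI=\emptyset$ if $N=1$. For small $\eps>0$,
\[
\mu_\eps=\bar u_\eps\,dx+\sum_{i\in\cI}\alpha_i^\eps\delta_{z_i^\eps},\qquad 0<\bar u_\eps\in L^1(\Om),\qquad \lim_{\eps\to0}(\alpha_i^\eps,z_i^\eps)=(\alpha_i,z_i).
\]
Furthermore, the following holds for every $u_0\in\MM_+\setminus\{0\}$.
\begin{itemize}
\item[(i)] If $\cI=\emptyset$, then $\bar u_\eps$ is continuous and $\|u(t)-\mu_\eps\|_{TV}$ decays exponentially.
\item[(ii)] If $k$ is symmetric, then $\|u(t)-\mu_\eps\|_{-1}=O(t^{-1/2+C_0\eps})$, with $C_0$ independent of $\eps$ and $u_0$.
\item[(iii)] If $N\ge3$, some $z_i$ lies in $\Om$ and $u_0\in L^\infty(\Om)$, then $\liminf_{t\to\infty}t^{1/2}\|u(t)-\mu_\eps\|_{-1}>0$.
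\end{itemize}
\end{theorem}

The concentration found in \cite{BCL} is therefore not tied to trait-independent competition. With three or more trait components, every solution develops one Dirac mass per species, although mutations never stop.

\subsection{Examples and counterexamples}
The hypotheses of Theorem \ref{t:main} can often be checked without knowing $\mu_0$.

\begin{corollary}\label{c:ex}
Under \eqref{h1}, Theorem \ref{t:main} applies in each of the following cases.
\begin{itemize}
\item[(i)] $\partial\Om$, $k$ and $m$ are $C^2$, \eqref{h2} holds, and $a$ belongs to a certain open dense subset of $\{a\in C^2(\Ob):\max a>0\}$. Theorem \ref{t:shape} then applies as well.
\item[(ii)] $k(x,y)=e^{-|x-y|}$, $m$ is smooth and positive, and $a$ is arbitrary.
\item[(iii)] $N=1$, $k(x,y)=e^{-|x-y|^2/2}$, $m$ is smooth and positive, and $a$ is a polynomial.
\end{itemize}
\end{corollary}

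On the other hand, positive definiteness alone does not even give uniqueness once $\eps>0$.

\begin{theorem}\label{t:sharp}
\begin{itemize}
\item[(i)] Let $\eps>0$ and let $m$ be smooth, positive, and not a function of $x$ alone. There are positive Lipschitz functions $a$ and $k$, satisfying \eqref{h2} and {\rm(C)}, for which \eqref{eq} has two distinct smooth positive stationary solutions.
\item[(ii)] Let $\Om$ be the unit ball of $\R^4$ and $k(x,y)=e^{-|x-y|^2/2}$. There are a positive analytic function $a$ and a smooth positive symmetric kernel $m$ with the following property. For every small $\eps>0$ and every integer $n\ge n_0(\eps)$, equation \eqref{eq} has a stationary solution in $\MM_+$ whose singular part consists of exactly $n$ Dirac masses.
\end{itemize}
\end{theorem}

Part (i) shows that the restriction on $\eps$ is needed. The special role of parent-independent mutation is classical in finite-dimensional models \cite{Hof}. In part (ii), all the hypotheses of (B) hold except that of finite type: $\Sigma$ is a circle.

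\subsection{Outline}
We use the Lotka--Volterra relative entropy $\cH$, as in \cite{JR}. Two difficulties arise. Mutations produce entropy, and the entropy relative to a singular equilibrium is infinite. For $\eps=0$ and symmetric $k$, the second difficulty can be handled with a monotone energy, but mutations destroy this monotonicity.

Section \ref{s:stat} constructs $\mu_\eps$ and proves a coercivity estimate which is uniform in $\eps$. In Section \ref{s:est} we use it to absorb the entropy produced by mutations. The result is an inequality
\[
\frac d{dt}\cH(v|u(t))\le-\frac14\cD(u(t))+C\,\cD(v)
\]
for an arbitrary comparison state $v$, where $\cD$ measures the distance to $\mu_\eps$. Its form is inspired by evolution variational inequalities \cite{AGS}. The theorems are proved in Section \ref{s:proofs}. Taking for $v$ a regularisation of $\mu_\eps$, as is done in optimisation over measures \cite{Chizat}, gives convergence in time average. Taking for $v$ an earlier state of the solution itself provides a substitute for the energy.

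\section{Stationary measures}\label{s:stat}

Unless otherwise stated, $c$ and $C$ denote positive constants depending only on $\Om,a,k,m$. Put $F(v)=\eps\cM[v]+(a-Kv)v$. If $v_j\to v$ weakly, then $Kv_j\to Kv$ and $Jv_j\to Jv$ uniformly, with as many derivatives as the kernels have. Hence $F$ is weakly continuous on bounded sets.

By \eqref{h2} and the compactness of the set of probability measures, there is $\kappa>0$ with $\|v\|_K^2\ge\kappa\|v\|_{TV}^2$ on $\MM_+$. Set
\[
\rho=2(2+\max a)/\kappa,\qquad\BB=\{v\in\MM_+:\|v\|_{TV}\le\rho\}.
\]
Since $\cM[v]$ has zero integral,
\begin{equation}\label{mass}
\la F(v),1\ra\le-2\|v\|_{TV}\qquad\text{if }v\in\MM_+\text{ and }\|v\|_{TV}\ge\rho/2 .
\end{equation}

\begin{proposition}\label{p:exist}
For each $\eps>0$ there is $\mu_\eps\in\BB$ such that
\begin{equation}\label{stat}
W_\eps:=K\mu_\eps+\eps M-a\ge0\ \text{ on }\Ob,\qquad W_\eps\,\mu_\eps=\eps J\mu_\eps\,dx .
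\end{equation}
Problem \eqref{esd} has a unique solution $\mu_0$, which is non-zero, and $\mu_\eps\to\mu_0$ weakly as $\eps\to0$ for any choice of the $\mu_\eps$. For small $\eps$, we have $J\mu_\eps>0$ on $\Ob$, $W_\eps>0$ almost everywhere, and
\begin{equation}\label{dec}
\mu_\eps=\frac{\eps J\mu_\eps}{W_\eps}\,dx+\nu_\eps,\qquad\nu_\eps\in\MM_+,\quad\supp\nu_\eps\subset\{W_\eps=0\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $0<\delta<\rho/(2|\Om|)$. For small $\zeta>0$, the map $v\mapsto v+\zeta(F(v)+\delta\,dx)$ sends $\BB$ into $\MM_+$. By \eqref{mass} it does not increase the mass when $\|v\|_{TV}\ge\rho/2$, and otherwise it increases the mass by less than $\rho/2$. So it maps the convex, weakly compact set $\BB$ into itself, and it has a fixed point $v$ by the Schauder--Tychonoff theorem. Then
\[
(Kv+\eps M-a)v=(\eps Jv+\delta)\,dx .
\]
The continuous function $Kv+\eps M-a$ is therefore positive almost everywhere, hence non-negative on $\Ob$. A weak limit point as $\delta\to0$ satisfies \eqref{stat}.

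Every limit point of $\mu_\eps$ as $\eps\to0$ solves \eqref{esd}. If $(\mu,W)$ and $(\mu',W')$ are two solutions of \eqref{esd}, then
\[
\|\mu-\mu'\|_K^2=\la\mu-\mu',W-W'\ra=-\la\mu,W'\ra-\la\mu',W\ra\le0 .
\]
This gives uniqueness and convergence. Since $\max a>0$, we have $\mu_0\ne0$, and thus $\mu_\eps\ne0$ for small $\eps$.

The relatively open set $\{J\mu_\eps>0\}$ contains $\supp\mu_\eps$ because $m(x,x)>0$, and it is contained in $\supp\mu_\eps$ by \eqref{stat}. By connectedness it equals $\Ob$. The remaining assertions follow from \eqref{stat}.
\end{proof}

Note that the second relation in \eqref{stat} means $F(\mu_\eps)=0$. From now on we fix one such $\mu_\eps$ for each $\eps$. Then $W_\eps\to W_0$ uniformly. The convergence holds in $C^2$ in case (A), and in every $C^p$ in case (B).

\begin{lemma}\label{l:nd}
In case {\rm(A)}, $\Sigma=\{z_1,\dots,z_n\}$ is finite, and the $z_i$ have disjoint closed neighbourhoods $U_i$ in $\Ob$ with the following property. Let $W\ge0$ be close enough to $W_0$ in $C^2(\Ob)$. Then $W\ge c$ outside $\bigcup U_i$, the zeros of $W$ are non-degenerate, and $W$ has a unique minimum point $z_i^W$ in $U_i$. This point tends to $z_i$ as $W\to W_0$, and for $x\in U_i$,
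\[
W(x)\ge\begin{cases}c\,|x-z_i^W|^2&\text{if }z_i\in\Om,\\ c\,|x-z_i^W|^2+c\,\dist(x,\partial\Om)&\text{if }z_i\in\partial\Om.\end{cases}
\]
\end{lemma}

\begin{proof}
Around an interior zero, take a ball on which $W_0$ is uniformly convex. Around a boundary zero, flatten $\partial\Om$ and take a cylinder $\{|x'|\le\delta,\ 0\le x_N\le\delta\}$ on which $\partial_NW_0\ge c$ and $W_0(\cdot,0)$ is uniformly convex. In both cases the zero is isolated, so $\Sigma$ is finite. These properties, and the positivity of $W_0$ elsewhere, persist under small $C^2$ perturbations. Since $W(z_i^W)\ge0$, they give the stated bounds.
\end{proof}

The norm $\|\cdot\|_K$ may be extremely weak, as it is for the Gaussian kernel. The next estimate shows that selection makes up for this. For $h\in\MM$ set
\[
\cN(h)=\|h\|_K+\int\sqrt{W_\eps}\,d|h| .
\]

\begin{proposition}\label{p:coer}
Assume {\rm(A)}, {\rm(B)} or {\rm(C)}. There is $p\ge1$, with $p=1$ in case {\rm(A)}, such that for all small $\eps$ and all $g,h\in\MM$,
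\begin{gather}
\|h\|_{-p}\le C\,\cN(h),\label{coer}\\
\|Jh\|_\infty+\|Kh\|_\infty\le C\,\cN(h),\qquad|\la g,Kh\ra|\le C\,\cN(g)\,\cN(h).\label{coer2}
\end{gather}
\end{proposition}

Case (A) is an interpolation argument of a kind familiar in sparse deconvolution \cite{DP}. In case (B) we use the Malgrange preparation theorem \cite[Chapter IV, Theorem 3.6]{GG} in the following form. \emph{Let $\cA$ be a finitely generated module over the ring of smooth germs of $(s,x)$ at $(0,z)\in\R\times\R^N$. If $\cA/s\cA$ has finite real dimension, then $\cA$ is finitely generated over the ring of smooth germs of $s$ at $0$.}

\begin{proof}
In case (C), \eqref{coer} is assumed. It implies the bound on $Jh$, and the other bounds follow from the Cauchy--Schwarz inequality for the symmetric form $\la g,Kh\ra$. In cases (A) and (B) we have $\|Jh\|_\infty+\|Kh\|_{C^p}\le C\|h\|_{-p}$, so it suffices to prove \eqref{coer}. We shall use that
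\begin{equation}\label{cs}
|\la h,k_s(\cdot,y)\ra|\le\sqrt{k(y,y)}\,\|h\|_K\qquad\text{for }y\in\Ob .
\end{equation}

\emph{Case (A).} Let $z_i^\eps=z_i^{W_\eps}$. The matrix $(k_s(z_i^\eps,z_j^\eps))$ converges to $(k_s(z_i,z_j))$, which is positive definite by \eqref{h2}. So, given $f$ with $\|f\|_{C^1}\le1$, there are coefficients $|\beta_j|\le C$ such that $f_1=f-\sum_j\beta_jk_s(\cdot,z_j^\eps)$ vanishes at every $z_i^\eps$. As $\|f_1\|_{C^1}\le C$, Lemma \ref{l:nd} gives $|f_1|\le C\sqrt{W_\eps}$ on $\Ob$. With \eqref{cs}, this yields $\la h,f\ra\le C\cN(h)$.

\emph{Case (B), first step.} Let $W$ be smooth and non-negative on $\Ob$, and let $X$ be a vector field whose flow preserves $\Ob$. Along an orbit in $\Ob$, $W$ is a non-negative function on $\R$ with second derivative bounded by $\|X^2W\|_\infty$. Taylor's formula gives the classical inequality
\begin{equation}\label{glaeser}
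|XW|^2\le2\|X^2W\|_\infty W\qquad\text{on }\Ob .
\end{equation}
For $z\in\Sigma$, let $\mathcal E_z$ be the ring of smooth germs at $z$, and $\mathcal J_z$ the ideal generated by $W_0$ and the $X_lW_0$. Having finite codimension, $\mathcal J_z$ contains a power of the maximal ideal, by Nakayama's lemma. Its generators vanish on $\Sigma$ by \eqref{glaeser}. Hence $z$ is isolated in $\Sigma$, and $\Sigma$ is finite.

A linear form on the finite-dimensional space $\cA_0=\bigoplus_{z\in\Sigma}\mathcal E_z/\mathcal J_z$ is thus given by a distribution $T$ supported in $\Sigma$. Suppose that $y\mapsto\la T,k_s(\cdot,y)\ra$ vanishes on $\Om$. Then all its derivatives vanish on $\Ob$, so $\la T,KT\ra=0$, and $T=0$ by (B). Consequently there are $y_1,\dots,y_d\in\Om$ such that the functions $e_i=k_s(\cdot,y_i)$ span $\cA_0$.

\emph{Case (B), second step.} We claim that there are $p,\delta,C$ such that
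\[
\|h\|_{-p}\le C\Big(\|h\|_K+\int\sqrt W\,d|h|\Big)\qquad\text{for all }h\in\MM
\]
whenever $W$ is smooth, $W\ge0$ on $\Ob$ and $\|W-W_0\|_{C^p}\le\delta$. This implies \eqref{coer}.

Suppose the claim is false. We place a sequence of counterexamples on a smooth curve, as in the curve lemmas of \cite{KM}. Choose $\chi_j\in C_c^\infty((0,1))$ with disjoint supports and $s_j\to0$ with $\chi_j(s_j)=1$. Put $\delta_j=2^{-j}/\|\chi_j\|_{C^j}$. The failure of the claim for $(p,\delta,C)=(j,\delta_j,j/\delta_j)$ gives smooth functions $V_j,f_j$ and measures $h_j$ such that $V_j\ge0$ on $\Ob$ and
\begin{equation}\label{contra}
\|V_j-W_0\|_{C^j}\le\delta_j,\qquad\|f_j\|_{C^j}\le\delta_j,\qquad\la h_j,f_j\ra>j\Big(\|h_j\|_K+\int\sqrt{V_j}\,d|h_j|\Big).
\end{equation}
The series
\[
V(s,x)=W_0(x)+\sum_j\chi_j(s)(V_j-W_0)(x),\qquad f(s,x)=\sum_j\chi_j(s)f_j(x)
\]
converge with all their derivatives.

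Let $\cA$ be the direct sum, over $z\in\Sigma$, of the rings of smooth germs at $(0,z)$ modulo the ideal generated by $V$ and the $X_lV$. Then $\cA/s\cA=\cA_0$. By the preparation theorem, applied to each summand, $\cA$ is finitely generated over the germs of $s$. By Nakayama's lemma it is generated by $e_1,\dots,e_d$. So there are smooth functions $\beta_i(s)$ such that, near each $(0,z)$, the function $f-\sum_i\beta_ie_i$ is a combination of $V$ and the $X_lV$ with smooth coefficients.

Set $s=s_j$ with $j$ large. Using \eqref{glaeser} near $\Sigma$, and $V_j\ge c$ away from $\Sigma$, we get
\[
\Big|f_j-\sum_i\beta_i(s_j)e_i\Big|\le C'\sqrt{V_j}\qquad\text{on }\Ob,
\]
with $C'$ independent of $j$. The $\beta_i(s_j)$ are bounded, so this and \eqref{cs} contradict \eqref{contra} for large $j$.
\end{proof}

\section{A priori estimates}\label{s:est}

We first reduce the problem to initial data which are bounded from below.

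\begin{lemma}\label{l:cauchy}
Let $0<\eps\le1$ and $u_0\in\MM_+\setminus\{0\}$. Problem \eqref{eq}--\eqref{ic} has a unique solution $u\in C^1([0,\infty);\MM)$, which is non-negative. The set $\BB$ is forward invariant, and there are $t_0,c_1>0$ such that $u(t_0)\in\BB$ and $u(t_0)\ge c_1dx$. If $u_0$ is bounded below by a positive constant, $t_0$ and $c_1$ can be chosen independent of $\eps$.
\end{lemma}

\begin{proof}
The map $F$ is locally Lipschitz on $\MM$, so there is a unique local solution. It satisfies
\begin{equation}\label{duh}
u(t)=e^{G(0,t)}u_0+\eps\int_0^te^{G(s,t)}Ju(s)\,ds,\qquad G(s,t)=\int_s^t\big(a-\eps M-Ku(s')\big)\,ds'.
\end{equation}
Iterating this formula with $G$ frozen shows that $u\ge0$. By \eqref{mass}, the solution is global, enters $\BB$ within a time independent of $\eps$, and stays there.

The same iteration gives $u(t)\ge e^{-C't}(\eps t)^jJ^ju_0/j!$ for all $j\ge0$, where $C'$ depends on $\|u_0\|_{TV}$ but not on $\eps$. Since $m>0$ near the diagonal and $\Ob$ is compact and connected, the continuous function $J^ju_0$ is positive on $\Ob$ for large $j$. If $u_0$ is bounded below, take $j=0$.
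\end{proof}

For the rest of this section, the hypotheses of Theorem \ref{t:main} hold, $\eps$ is small and
\begin{equation}\label{prep}
u_0\in\BB,\qquad u_0\ge c_1dx .
\end{equation}
This property is preserved by shifts in time, with a smaller $c_1$. We write $\mu=\mu_\eps$, $W=W_\eps$ and $h=u-\mu$. Equation \eqref{eq} becomes
\begin{equation}\label{eqh}
\partial_tu=\eps Ju-(W+Kh)u=\eps Jh-Wh-(Kh)u .
\end{equation}

By \eqref{h3}, there is $c_0>0$, independent of $\eps$, such that $W+J\mu\ge2c_0$ on $\Ob$. Define
\begin{equation}\label{eta}
\eta=\eps\,\mathbf 1_{\{W\ge c_0\}},\qquad S=\eps J\mu+W\eta,\qquad\text{so that}\qquad W(\mu+\eta)=S\,dx,\quad S\ge c_0\eps .
\end{equation}
The shift $\eta$ is what allows $m$ to vanish away from the diagonal. For $v\in\BB$ we set
\[
\cD(v)=\|v-\mu\|_K^2+\int W\big(\sqrt{v+\eta}-\sqrt{\mu+\eta}\big)^2 .
\]
As for the Hellinger distance, the integral is computed with densities relative to any dominating measure. Factorising $v-\mu$ as a difference of squares and using the Cauchy--Schwarz inequality, we find
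\begin{equation}\label{Dbounds}
c\,\cN(v-\mu)^2\le\cD(v)\le\|v-\mu\|_K^2+\int W\,d|v-\mu|\qquad\text{for }v\in\BB .
\end{equation}

Take $\lambda=u_0$ as reference measure. By \eqref{duh} and \eqref{prep}, the density of $u(t)$ with respect to $\lambda$ belongs to $C^1([0,\infty);L^\infty(\lambda))$ and is at least $e^{-Ct}$. Call $v\in\BB$ \emph{admissible} if it has a bounded density with respect to $\lambda$. Every bounded function in $\BB$ is admissible, and so is every $u(s)$. For admissible $v$, let $\tilde u,\tilde v$ be the densities of $u+\eta$ and $v+\eta$, and put
\[
\cH(v|u)=\int\Big(\tilde v\log\frac{\tilde v}{\tilde u}-\tilde v+\tilde u\Big)d\lambda\ \ge0 .
\]
Finally, define $P,Q,b,R\in L^\infty(\lambda)$ by
\[
P=W\tilde u,\qquad Q=W\tilde v,\qquad b\,\lambda=S\,dx,\qquad R\,\lambda=(S+\eps Jh+\eta Kh)\,dx .
\]
The integral terms in $\cD(u)$ and $\cD(v)$ are then $\int(\sqrt P-\sqrt b)^2d\lambda$ and $\int(\sqrt Q-\sqrt b)^2d\lambda$. Where $b=0$ we have $R=0$, and there we read $(R-b)^2/b$ as $0$.

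\begin{proposition}[entropy identity]\label{p:id}
For every admissible $v$,
\begin{equation}\label{id}
\frac d{dt}\cH(v|u)=-\|h\|_K^2+\la v-\mu,Kh\ra+\int_{\{W>0\}}\Big(1-\frac QP\Big)(R-P)\,d\lambda .
\end{equation}
Moreover $R\ge-LP$, where $L=2\rho\|k\|_\infty/c_0$, and
\begin{equation}\label{err}
\int\frac{(R-b)^2}b\,d\lambda\le C\eps\,\cD(u).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eqh},
\[
\partial_t(u+\eta)=\eps Ju+(W+Kh)\eta-(W+Kh)(u+\eta),
\]
that is, $\partial_t\tilde u=R-P-(Kh)\tilde u$. Multiply by $1-\tilde v/\tilde u$ and integrate. The last term contributes $-\la u-v,Kh\ra=-\|h\|_K^2+\la v-\mu,Kh\ra$. The set $\{W=0\}$ is Lebesgue negligible, so $R=P=0$ holds $\lambda$-almost everywhere on it. On its complement, $\tilde v/\tilde u=Q/P$. This proves \eqref{id}.

Next, $R\lambda\ge-|Kh|\,\eta\,dx\ge-LW\eta\,dx\ge-LP\lambda$. Finally, by \eqref{eta}, \eqref{coer2} and \eqref{Dbounds},
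\[
\int\frac{(R-b)^2}b\,d\lambda=\int_\Om\frac{(\eps Jh+\eta Kh)^2}S\,dx\le\frac{\eps|\Om|}{c_0}\big(\|Jh\|_\infty+\|Kh\|_\infty\big)^2\le C\eps\,\cD(u).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:alg}
Let $P>0$, $Q\ge0$, $b\ge0$ and $R\ge-LP$ be real numbers, with $R=0$ if $b=0$. Then
\[
\Big(1-\frac QP\Big)(R-P)\le-\frac12(\sqrt P-\sqrt b)^2+(3+2L)\Big[(\sqrt Q-\sqrt b)^2+\frac{(R-b)^2}b\Big].
\]
\end{lemma}

\begin{proof}
Suppose first that $R\ge0$. Let $E=(\sqrt Q-\sqrt b)^2+(\sqrt R-\sqrt b)^2$ and $w=(QR)^{1/4}$. Since $w$ lies between $\sqrt Q$ and $\sqrt R$, we have $(w-\sqrt b)^2\le E$. Hence
\begin{align*}
\Big(1-\frac QP\Big)(R-P)&=(\sqrt R-\sqrt Q)^2-\frac{(P-w^2)^2}P\\
&\le2E-(\sqrt P-w)^2\le3E-\frac12(\sqrt P-\sqrt b)^2 .
\end{align*}
We conclude with $(\sqrt R-\sqrt b)^2\le(R-b)^2/b$.

If $R<0$, the left-hand side is at most $(Q-P)+LQ$. We bound $Q-P$ by the case $R=0$, and then use $Q\le2(\sqrt Q-\sqrt b)^2+2b$ and $b\le(R-b)^2/b$.
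\end{proof}

\begin{proposition}\label{p:evi}
There are $\eps_0,C_*>0$, independent of $u_0$, such that for $\eps\le\eps_0$ and every admissible $v$,
\begin{equation}\label{evi}
\frac d{dt}\cH(v|u(t))\le-\frac14\cD(u(t))+C_*\cD(v).
\end{equation}
\end{proposition}

\begin{proof}
Insert Lemma \ref{l:alg} and \eqref{err} into \eqref{id}, and bound $\la v-\mu,Kh\ra$ by \eqref{coer2} and \eqref{Dbounds}. This gives
\[
\frac d{dt}\cH(v|u)\le-\frac12\cD(u)+C\eps\,\cD(u)+C\sqrt{\cD(u)\cD(v)}+C\,\cD(v).
\]
It remains to take $C\eps_0\le1/8$ and to apply Young's inequality.
\end{proof}

\section{Proofs}\label{s:proofs}

\subsection{Long time behaviour}
We prove Theorem \ref{t:main}. By Lemma \ref{l:cauchy} we may assume \eqref{prep}. In this subsection, constants may depend on $c_1$, but not otherwise on $\eps$ or $u_0$.

\begin{claim}\label{cl:log}
$\int_0^t\cD(u(s))\,ds\le C\log t$ for all $t\ge2$.
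\end{claim}

\begin{proof}
Let $\beta\in(0,1]$ be a H\"older exponent of the data, and let $0<\sigma<1$. Split $\mu=\mu'+\mu''$ with $\mu'=\min(1,W/\sigma)\mu$. By \eqref{stat}, $\mu'$ is a function bounded by $C/\sigma$, while $\mu''$ is supported in $\{W\le\sigma\}$. Set
\[
v_\sigma=\mu'+\int\frac{\mathbf 1_{\Om\cap B(y,\sigma)}}{|\Om\cap B(y,\sigma)|}\,d\mu''(y).
\]
This function has the same mass as $\mu$, and $v_\sigma\le C\sigma^{-N}$ because $\Om$ is Lipschitz. So $v_\sigma$ is admissible, and $\cH(v_\sigma|u_0)\le C(1+|\log\sigma|)$ by \eqref{prep}.

Mass has been moved over distances at most $\sigma$, so $\|K(v_\sigma-\mu)\|_\infty\le C\sigma^\beta$. Also $W\le C\sigma^\beta$ on the support of $v_\sigma-\mu$. Therefore
\begin{equation}\label{vs}
\cD(v_\sigma)\le\|v_\sigma-\mu\|_K^2+\int W\,d|v_\sigma-\mu|\le C\sigma^\beta .
\end{equation}
Integrating \eqref{evi} with $v=v_\sigma$, we get $\int_0^t\cD(u)\le C(1+|\log\sigma|+t\sigma^\beta)$. Choose $\sigma=t^{-1/\beta}$.
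\end{proof}

Now take $v=u(s)$ in \eqref{evi} and integrate over $[s,t]$. The entropy vanishes at time $s$ and is non-negative at time $t$. With $\gamma=1/(4C_*)$, we obtain
\begin{equation}\label{mono}
\gamma\int_s^t\cD(u(s'))\,ds'\le(t-s)\,\cD(u(s))\qquad\text{for }0\le s\le t .
\end{equation}
This weak form of monotonicity is enough to pass from time averages to convergence.

\begin{claim}\label{cl:taub}
Let $\gamma>0$ and let $D\ge0$ be locally integrable on $[0,\infty)$, with $\gamma\int_s^tD\le(t-s)D(s)$ for all $0\le s\le t$. Then $\int_{t-1}^tD\le t^{-\gamma}\int_0^tD$ for all $t\ge1$.
\end{claim}

\begin{proof}
The function $\Psi(\ell)=\int_{t-\ell}^tD$ is absolutely continuous, and $\gamma\Psi(\ell)\le\ell\,\Psi'(\ell)$ almost everywhere. Hence $\ell^{-\gamma}\Psi(\ell)$ is non-decreasing on $(0,t]$. Compare $\ell=1$ with $\ell=t$.
\end{proof}

The two claims and \eqref{mono} give $\int_{t-1}^t\cD(u)\le Ct^{-\gamma}\log t$ for $t\ge2$. By \eqref{eqh} and \eqref{coer2}, $\|\partial_tu\|_{TV}\le C\cN(h)$. Thus, by \eqref{coer} and \eqref{Dbounds},
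\begin{equation}\label{pointwise}
\|h(t)\|_{-p}\le\int_{t-1}^t\big(\|h\|_{-p}+\|\partial_tu\|_{TV}\big)\le C\Big(\int_{t-1}^t\cD(u)\Big)^{1/2}.
\end{equation}
So $\|h(t)\|_{-p}\le Ct^{-\gamma/3}$. Mollifying test functions at a scale $\sigma\le1$ gives
\[
\|h\|_{-1}\le C\sigma\|h\|_{TV}+C\sigma^{1-p}\|h\|_{-p}.
\]
With $\theta=\gamma/(3p)$ and $\sigma=t^{-\theta}$, we conclude that $\|h(t)\|_{-1}\le Ct^{-\theta}$.

The uniformity in $\eps$ follows from the last assertion of Lemma \ref{l:cauchy}, and $\mu_\eps\to\mu_0$ by Proposition \ref{p:exist}. Finally, any non-zero stationary measure in $\MM_+$ can be taken as initial datum, so it equals $\mu_\eps$. \qed

\subsection{Concentration and rates of convergence}
We prove Theorem \ref{t:shape}. Let $U_i$ and $z_i^\eps=z_i^{W}$ be given by Lemma \ref{l:nd}. The measure $\nu_\eps$ in \eqref{dec} is carried by the points $z_i^\eps$, and $\mu(U_i)\to\alpha_i$ as $\eps\to0$.

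If $i\in\cI$, the lemma gives $\int_{U_i}dx/W\le C$. The regular part of $\mu$ then has mass $O(\eps)$ in $U_i$, and $\alpha_i^\eps:=\nu_\eps(\{z_i^\eps\})\to\alpha_i$.

If $i\notin\cI$, suppose that $W(z_i^\eps)=0$. Then $W\le C|x-z_i^\eps|^N$ near that point, since either $N=1$, or $N=2$ and the point is an interior minimum. Thus $1/W\notin L^1(\Om)$, which contradicts \eqref{dec} because $J\mu>0$ on $\Ob$. So $W>0$ on $U_i$, and $\mu_\eps$ has the stated form.

In the rest of this subsection $\eps$ is fixed, and constants other than $C_0$ may depend on $\eps$ and $u_0$. By Theorem \ref{t:main}, $Jh$ and $Kh$ tend to zero uniformly. After a shift in time, and using \eqref{duh}, we may therefore assume \eqref{prep} and
\begin{equation}\label{late}
\|Jh\|_\infty+\|Kh\|_\infty\le c_0/2,\qquad Ju\ge c,\qquad u\ge c\,dx\qquad\text{for all }t\ge0 .
\end{equation}

\emph{Proof of (i).} Here $\min W>0$, so $\mu$ is a continuous function and is admissible. By \eqref{late}, the density of $\mu+\eta$ with respect to $u+\eta$ is bounded uniformly in time. On bounded subsets of $[0,\infty)$, the function $\xi\log\xi-\xi+1$ is comparable to $(\sqrt\xi-1)^2$. Hence $c\|h\|_{TV}^2\le\cH(\mu|u)\le C\cD(u)$, and \eqref{evi} with $v=\mu$ gives exponential decay.

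\emph{Proof of (ii).} We sharpen \eqref{evi}. Let $\phi(\xi)=\xi-b-b\log(\xi/b)$ where $b>0$, and $\phi(\xi)=\xi$ where $b=0$. For admissible $v$, set
\[
\Phi(v)=\frac12\|v-\mu\|_K^2+\int\phi(Q)\,d\lambda .
\]
Since $\phi(\xi)\ge(\sqrt\xi-\sqrt b)^2$, we have $\cD\le2\Phi$. By \eqref{eta} and \eqref{late}, $R\ge b/2$, so $\phi(R)\le2(R-b)^2/b$. If $\Phi(v)<\infty$, then $\lambda$-almost everywhere on $\{W>0\}$,
\[
\Big(1-\frac QP\Big)(R-P)=\phi(Q)+\phi(R)-\phi(P)-\phi\Big(\frac{QR}P\Big)\le\phi(Q)-\phi(P)+\frac{2(R-b)^2}b .
\]
As $k$ is symmetric, $\la v-\mu,Kh\ra\le\frac12\|v-\mu\|_K^2+\frac12\|h\|_K^2$. Proposition \ref{p:id} now yields
\begin{equation}\label{evi2}
\frac d{dt}\cH(v|u)\le-(1-C_0\eps)\,\Phi(u)+\Phi(v),
\end{equation}
where $C_0$ comes from \eqref{err} and is independent of $\eps$ and $u_0$.

For $v=v_\sigma$ with $\sigma<c_0$, we have $Q\ge b\min(1,W/\sigma)$, and $b\lambda=W\mu$ on $\{W<\sigma\}$. Hence
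\[
\int b\log^+\frac bQ\,d\lambda\le\int_{\{0<W<\sigma\}}W\log\frac\sigma W\,d\mu\le\rho\sigma .
\]
With \eqref{vs}, this gives $\Phi(v_\sigma)\le C\sigma^\beta$. As in Claim \ref{cl:log}, it follows that $\int_0^t\Phi(u)\le C\log t$ for large $t$. Taking $v=u(s)$ in \eqref{evi2} shows that Claim \ref{cl:taub} applies to $\Phi(u(\cdot))$ with $\gamma=1-C_0\eps$. By \eqref{pointwise} with $p=1$,
\[
\|h(t)\|_{-1}\le C\big(t^{-1+C_0\eps}\log t\big)^{1/2}=O(t^{-1/2+C_0\eps}).
\]

\emph{Proof of (iii).} By \eqref{duh}, $u_0$ is still a bounded function after the shift in time. Thus $u_0$ and all the $Ju(s)$ lie between two positive constants. Let $z_i\in\Om$, let $t$ be large and put $\ell=t^{-1/2}$. For $x$ near $z_i^\eps$, the ball $B(x,\ell)$ lies in $\Om$. Since $|D_x^2G(s,t)|\le Ct$, the mean of $G(s,t)$ over this ball is at least $G(s,t)(x)-C$. Jensen's inequality gives
\[
e^{G(s,t)(x)}\le C\ell^{-N}\int_{B(x,\ell)}e^{G(s,t)}\,dy\qquad\text{for }0\le s\le t .
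\]
Inserting this in \eqref{duh}, we get $u(t,x)\le C\ell^{-N}\|u(t)\|_{TV}\le C\ell^{-N}$ near $z_i^\eps$. Testing with the Lipschitz function $(\delta\ell-|x-z_i^\eps|)_+$ yields
\[
\|h(t)\|_{-1}\ge\delta\ell\,(\alpha_i^\eps-C\delta^N).
\]
It suffices to fix $\delta>0$ small. \qed

\subsection{Examples}
We prove Corollary \ref{c:ex}.

(i) Consider the set of those $a$ for which (A) holds and $\Sigma=\supp\mu_0$. We show that it is open and dense.

The solution of \eqref{esd} is unique and has mass at most $\max a/\kappa$, so it depends weakly continuously on $a$. Hence $a\mapsto W_0$ is continuous in $C^2(\Ob)$. After a small perturbation of an element of our set, Lemma \ref{l:nd} shows that the zeros are non-degenerate and lie in $\bigcup U_i$, with at most one in each $U_i$. Each $U_i$ still has positive mass, so every zero belongs to the support. This proves openness.

For density, let $a$ be arbitrary. Approximate $\mu_0$ weakly by a finite sum $\nu=\sum\alpha_i\delta_{z_i}$ with $\alpha_i>0$ and $z_i\in\Sigma$. Choose a $C^2$ function $\psi\ge0$ on $\Ob$ whose zeros are exactly the $z_i$ and are non-degenerate. For $\delta>0$ set $a'=K\nu-W_0-\delta\psi$. The solution of \eqref{esd} for $a'$ is $\nu$, and the zeros of $K\nu-a'=W_0+\delta\psi$ are the $z_i$ and are non-degenerate. Finally, $a'-a=K(\nu-\mu_0)-\delta\psi$ can be made arbitrarily small in $C^2$.

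(ii) The Fourier transform of $e^{-|x|}$ is a positive multiple of $(1+|\xi|^2)^{-(N+1)/2}$. For $2p\ge N+1$ we thus have $\|h\|_K\ge c\|h\|_{H^{-p}(\R^N)}\ge c\|h\|_{-p}$, because $h$ is supported in $\Ob$. So \eqref{h2} and (C) hold.

(iii) By the Fourier transform, \eqref{h2} holds for all non-zero compactly supported distributions. The function $K\mu_0$ is analytic on $\R$ and tends to $0$ at infinity, whereas $a$ is a non-zero polynomial. So $W_0$ is analytic and not identically zero. Its zeros have finite order, and (B) holds. \qed

\subsection{Construction of several stationary states}
We prove Theorem \ref{t:sharp}.

\emph{Proof of (i).} Choose $y_1,y_2\in\Om$ with $m(\cdot,y_1)\not\equiv m(\cdot,y_2)$, and let $u^*=2\delta_{y_1}+\delta_{y_2}$ and $v^*=\delta_{y_1}+2\delta_{y_2}$. For $q=\sqrt{Ju^*/Jv^*}$,
\[
\int_\Om\big[(1-q^{-1})Ju^*+(1-q)Jv^*\big]dx=\int_\Om\big(\sqrt{Ju^*}-\sqrt{Jv^*}\big)^2dx>0 .
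\]
Modify $q$ in small neighbourhoods of $y_1$ and $y_2$ so that $q(y_1)=2$ and $q(y_2)=1/2$, keeping $q$ smooth and positive and the left-hand side positive. Then $qv^*=u^*$ and $\la v^*,q-1\ra=0$. As $q-1$ takes both signs, $v^*$ is a weak limit of smooth positive functions $v$ with $\la v,q-1\ra=0$. For such a $v$ close to $v^*$, the functions
\[
u=qv,\qquad h=u-v,\qquad f_0=\eps\Big(\frac{Ju}u-\frac{Jv}v\Big)
\]
satisfy $\la h,1\ra=0$ and $\la h,f_0\ra=\eps\int_\Om[(1-q^{-1})Ju+(1-q)Jv]\,dx>0$.

Take $\delta>0$ so small that $f=f_0-\delta\int e^{-|\cdot-y|}h(y)\,dy$ satisfies $\la h,f\ra>0$, and set
\[
k(x,y)=\delta e^{-|x-y|}+\frac{f(x)f(y)}{\la h,f\ra}+\Lambda,\qquad\Lambda>0 .
\]
The last two terms are positive semidefinite, so $k$ satisfies \eqref{h2} and (C). Moreover $Kh=f_0$. Hence
\[
a:=Ku-\eps\cM[u]/u=Kv-\eps\cM[v]/v,
\]
and both $u$ and $v$ are stationary. For large $\Lambda$, the functions $a$ and $k$ are positive.

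\medskip
\emph{Proof of (ii).} Write points of $\R^4=\mathbb C\times\R^2$ as $x=(re^{i\vartheta},x')$ and $y=(se^{i\varphi},y')$. Let $\mu_0$ be the uniform probability measure on the circle $\{r=1/8,\ x'=0\}$, and set
\[
W_0=\tfrac14\big[(r^2-\tfrac1{64})^2+|x'|^2\big],\qquad a=K\mu_0-W_0 .
\]
Then \eqref{esd} holds, $a$ is analytic, and $a\ge e^{-81/128}-\frac12>0$ on $\Ob$. Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=0$ near $0$ and $\chi=1$ on $[1/16,1]$. Define
\[
m(x,y)=2-\chi(r)\chi(s)\sum_{l\ge1}2^{-l}\cos l(\vartheta-\varphi).
\]
This kernel is smooth and symmetric, $1\le m\le3$, and $M$ is constant.

We first solve a modified problem, which favours $n$ equally spaced angles. For $v\in\BB$ put
\[
\omega(v)=\int\chi(r)\cos n\vartheta\,dv,\qquad\tau(v)=n^{-n/2}\min\big\{1,(2-4\omega(v))_+\big\},\qquad a_v=a+\tau(v)\chi(r)\cos n\vartheta .
\]
The fixed point argument of Proposition \ref{p:exist} applies with $a_v\le a+1$ in place of $a$. It can be run in the set of those $v\in\BB$ which are invariant under $\vartheta\mapsto\vartheta+2\pi/n$ and $\vartheta\mapsto-\vartheta$. We obtain an invariant measure $\mu\in\BB$ with
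\[
W:=K\mu+\eps M-a_\mu\ge0,\qquad W\mu=\eps J\mu\,dx .
\]
As $(\eps,n)\to(0,\infty)$, every limit point of $\mu$ solves \eqref{esd}. So $\mu\to\mu_0$ weakly and $W\to W_0$ in $C^2(\Ob)$.

Fix a thin tube $T=\{(r-1/8)^2+|x'|^2\le\delta^2\}$, with $\delta<1/16$, in which $W_0$ is uniformly convex in $(r,x')$. For $\eps$ small and $n$ large, $W\ge c$ outside $T$, and $W$ is uniformly convex on each section $\{\vartheta=\mathrm{const}\}$ of $T$. The sections are three-dimensional, so $\int_\Om dx/W\le C$. Hence we may assume that the regular part of $\mu$ has mass at most $1/8$ and that its singular part has mass at least $3/4$. The latter is carried by $\{W=0\}\subset T$, and this set meets each section in at most one point.

\begin{claim}\label{cl:ang}
For $\eps$ small and $n\ge n_0(\eps)$, we have $\{W=0\}\subset\{\cos n\vartheta=1\}$.
\end{claim}

Given the claim, $\omega(\mu)\ge3/4-1/8>1/2$, so $\tau(\mu)=0$ and $\mu$ is a stationary solution of \eqref{eq}. By invariance, its singular part consists of exactly $n$ Dirac masses. This proves (ii).

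\begin{proof}[Proof of Claim \ref{cl:ang}]
We have
\[
k(x,y)=\Gamma\sum_{l\in\mathbb Z}I_{|l|}(rs)e^{il(\vartheta-\varphi)},\qquad\Gamma=e^{-(r^2+s^2+|x'-y'|^2)/2}\in[e^{-3},1],
\]
where $I_l(\xi)=\sum_{j\ge0}\frac{(\xi/2)^{l+2j}}{j!(l+j)!}$ lies between $\frac{(\xi/2)^l}{l!}$ and $\frac{2(\xi/2)^l}{l!}$ for $0\le\xi\le1$. By the invariance of $\mu$,
\[
K\mu=A_0(r,x')+\sum_{l\ge1}A_l(r,x')\cos ln\vartheta,\qquad A_l=2\int\Gamma\,I_{ln}(rs)\cos(ln\varphi)\,d\mu(y)\quad(l\ge1),
\]
and $|A_l|\le C/(ln)!$. Since $1-\cos ln\vartheta\le l^2(1-\cos n\vartheta)$ and $W\ge0$, we get in $T$
\[
W(r,\vartheta,x')\ge W(r,\vartheta,x')-W(r,0,x')\ge\Big(\tau(\mu)-A_1-\frac C{(2n)!}\Big)(1-\cos n\vartheta).
\]
It suffices to show that the first factor is positive. If $\omega(\mu)\le1/4$, this holds for large $n$, because $\tau(\mu)=n^{-n/2}$ and $|A_1|\le C/n!$.

Suppose that $\omega(\mu)>1/4$. On $\{s\ge1/4\}$, the measure $\mu$ has density $\eps J\mu/W$. There, $1/W$ differs by $O(n^{-n/2})$ from a function which is independent of $\varphi$ and at least $c$. Moreover, on the same set,
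\[
\int_0^{2\pi}J\mu(y)\cos n\varphi\,d\varphi=-\pi2^{-n}\omega(\mu).
\]
Split the integral defining $A_1$ at $s=1/4$, and keep only the region $s\ge3/4$ in the resulting negative term. This gives
\[
A_1\le\frac{(r/2)^n}{n!}\Big[C4^{-n}+Cn^{-n/2}-c\,\eps\Big(\frac38\Big)^n\Big].
\]
In $T$ we have $r\ge1/16$. For $n\ge n_0(\eps)$ it follows that $-A_1\ge c\,\eps(3/256)^n/n!>C/(2n)!$, as required.
\end{proof}

\end{document}
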